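\documentclass[reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\eps\varepsilon
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Bp}{\mathcal{B}_{\mathrm{pol}}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\title{Stochastic Inflation for Interacting Fields on Two-Dimensional de Sitter Space}
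\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Starobinsky's stochastic description of inflation is the weak coupling limit of a non-perturbatively constructed quantum field theory. Let $V$ be a polynomial of even degree at least four with positive leading coefficient. The $P(\Phi)_2$ measure on the round sphere with potential $V(\sqrt\eps\,\phi)$ defines a quantum field $\phi$ on two-dimensional de Sitter space. As $\eps\to0$, the field $\sqrt\eps\,\phi$ observed at proper time $t/\eps$ behaves like the stationary solution of
\[
dX_t=-V'(X_t)\,dt+(2\pi)^{-1/2}\,dB_t\;.
\]

We show that two-point functions converge uniformly over all separations, that successive measurements decohere and follow the law of $X$, and that spatial correlations at typical points are those of a branching diffusion. In particular, the massless $\lambda\phi^4$ field acquires squared masses of order $\sqrt\lambda$, given by the eigenvalues of the Fokker--Planck operator.
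\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article determines how a weakly coupled quantum field on de Sitter space behaves over long times and large distances. Given a polynomial $V$ and a small parameter $\eps>0$, consider the measure on fields over the unit sphere which is formally given by
\begin{equation}\label{e:formal}
\exp\Big(-\int_{S^2}\tfrac12|\nabla\phi|^2+\wick{V(\sqrt\eps\,\phi)}\Big)\,d\phi\;.
\end{equation}
For $V(x)=x^4/4$ this is the massless $\Phi^4$ measure with coupling constant $\lambda=\eps^2$. It is invariant for the $\Phi^4$ equation, whose solution theory on compact manifolds is a principal application of the work of Hairer and Singh \cite{HS23}, see also \cite{BDFT23}. One reason for wanting such measures on curved manifolds is that they define quantum fields on curved space-times. The sphere corresponds to de Sitter space, the standard model of an inflating universe.

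Here the infrared behaviour is out of reach of ordinary perturbation theory, because the terms of the expansion in $\lambda$ grow with time. Starobinsky \cite{Sta86}, and later Starobinsky and Yokoyama \cite{SY94}, proposed that on large scales the quantum field can be replaced by a classical diffusion. For a potential $\mathcal V$, in space-time dimension $D$ and with unit Hubble constant, their equation reads
\[
d\phi=-\frac{\mathcal V'(\phi)}{D-1}\,dt+\Big(\frac{2}{(D-1)\,|S^D|}\Big)^{1/2}dB\;.
\]
This proposal, known as \emph{stochastic inflation}, has become a basic tool of cosmology. For the model \eqref{e:formal} it predicts that $\sqrt\eps\,\phi$ at time $t/\eps$ is described by
\begin{equation}\label{e:SDE}
dX_t=-V'(X_t)\,dt+(2\pi)^{-1/2}\,dB_t\;.
\end{equation}

We prove this prediction. The argument has three steps.
\begin{enumerate}
\item Computing, by integration by parts on the sphere, how the Casimir operator of the de Sitter group acts on functions of the field.
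\item Showing that the rapidly fluctuating term in this formula averages out, so that only the generator of \eqref{e:SDE} remains.
\item Passing from two-point functions to higher correlations by means of locality.
\end{enumerate}
To describe the results, let $\omega$ be the vacuum state and let $\Phi$ be $\sqrt\eps$ times an average of the field over a region of horizon size. Write $\Phi_g$ for its image under an isometry $g$ and $P_t$ for the Markov semigroup of \eqref{e:SDE}.
\begin{itemize}
\item Theorem~\ref{thm:two} shows that
\[
\omega\big(G(\Phi)\,F(\Phi_g)\big)-\E\big[G(X_0)\,F(X_{\eps d(g)})\big]\to0\;,
\]
\emph{uniformly over all} $g$, where $d(g)$ is a hyperbolic distance. Thus there is no secular growth at any time. The mass spectrum seen by these observables concentrates at $\eps$ times the eigenvalues of the Fokker--Planck operator (Theorem~\ref{thm:spec}).
\item Theorem~\ref{thm:time} concerns an inertial observer who measures $\Phi$ at times $t_1/\eps\le\dots\le t_n/\eps$. Different histories cease to interfere, and the outcomes converge in law to $(X_{t_1},\dots,X_{t_n})$.
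\item Theorem~\ref{thm:space} shows that the spatial distribution of the field solves the Fokker--Planck equation. It also identifies all correlation functions at typical spacelike separated points with those of a diffusion that branches when two comoving points leave each other's horizon.
\end{itemize}
The diffusion \eqref{e:SDE} is also the slow limit of the $\Phi^4$ equation on the sphere (Proposition~\ref{prop:SPDE}). In this limit the fictitious time of stochastic quantisation therefore agrees with the proper time of the observer.

Let us place this in the literature. In physics, the stochastic description has been supported by summing leading logarithms \cite{TW05,BS20}, by an analysis of the wave function \cite{GS19}, by effective field theory \cite{CG20} and by open system methods \cite{Mir21}. These derivations are formal. That the zero mode on the sphere reproduces the equilibrium law of \eqref{e:SDE} was observed in \cite{Raj10,BM13}. The resulting Euclidean expansion is developed in \cite{Hol12}, and a recent lattice study is \cite{Car26}. For massive fields, decay of correlations is known to each order of perturbation theory \cite{Hol13,MM11}. The non-perturbative construction of the two-dimensional model is due to Figari, H{\o}egh-Krohn and Nappi \cite{FHN75} and to Barata, J\"akel and Mund \cite{BJM23,JM18}, and we rely on it. To our knowledge, stochastic inflation has not previously been derived from a constructed interacting theory in any dimension.

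\subsection*{Outline of the first half}
Section~\ref{sec:geo} fixes the geometry and Section~\ref{sec:field} recalls the quantum field. Section~\ref{sec:cas} carries out the first two steps. Its starting point is the exact identity \eqref{e:exact}, in which the diffusion constant appears as the inverse area of the sphere. That the Fokker--Planck operator should govern the mixing of composite fields is the viewpoint of \cite{CG20}. The way we remove the fast term is modelled on averaging theory for semigroups \cite{Kur73}.

\subsection*{Outline of the applications and stochastic estimates}
Section~\ref{sec:real} contains the theorems on real-time correlations. Two classical ideas enter there. One is that an observable inside a horizon can be traded for its mirror image behind it, as in the modular theory of thermal states. The other is Mautner's observation that boosts contract translations. The tree picture goes back to \cite{SY94}, see also \cite{HSSS12}. The only estimate on \eqref{e:formal} that we need is proved in Section~\ref{sec:est}.

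\begin{remark}\label{rem:scope}
Our results have the following limitations. They concern dimension two, where the measure can be built without regularity structures. For the $\Phi^4_3$ measure on $S^3$ we know of no published counterpart of Theorem~\ref{thm:BJM} and we make no claim. We do not treat out-of-time-order products. Finally, all errors are additive and vanish as $\eps\to0$, so we do not identify the exact decay rate at fixed $\eps$.
\end{remark}

\section{Geometric Setting: Frames and Wedges in de Sitter Space}\label{sec:geo}

In this section we fix coordinates and record what is needed about causality. De Sitter space is the hyperboloid $\{z\in\RR^3: -z_0^2+z_1^2+z_2^2=1\}$. It meets the unit sphere $S^2\subset\RR^3$ in the equator $S^1=\{z_0=0\}$. Let $\fG=SO_0(1,2)$, let $SO(2)\subset\fG$ be the rotations of $S^1$, and let $r$ be the rotation by $\pi$. We refer to elements of $\fG$ as \emph{frames}. With $z_\pm=z_1\pm z_0$, define $a_s,n_u\in\fG$ by
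\begin{align*}
a_s(z_+,z_-,z_2)&=(e^sz_+,\;e^{-s}z_-,\;z_2)\;,\\
n_u(z_+,z_-,z_2)&=(z_+,\;z_--2uz_2-u^2z_+,\;z_2+uz_+)\;.
\end{align*}
On $\{z_+>0\}$ we use coordinates $(t,y)$ given by $z_+=e^t$ and $z_2=e^ty$. The metric is then $-dt^2+e^{2t}dy^2$, and
\begin{equation}\label{e:comm}
a_s(t,y)=(t+s,e^{-s}y)\;,\qquad n_u(t,y)=(t,y+u)\;,\qquad n_ua_s=a_sn_{e^su}\;.
\end{equation}
The frame $n_ya_t$ moves the origin of these coordinates to $(t,y)$. The curve $t\mapsto(t,0)$ is a timelike geodesic parametrised by proper time.

Every $g\in\fG$ can be written as $k\,a_{d(g)}k'$ with $k,k'\in SO(2)$ and $d(g)\ge0$, where $\cosh d(g)$ is the matrix entry $g_{00}$. A direct computation gives
\begin{equation}\label{e:dist}
\cosh d\big((n_ya_t)^{-1}n_{y'}a_{t'}\big)=\cosh(t-t')+\tfrac12e^{t+t'}(y-y')^2\;.
\end{equation}

\begin{definition}
Let $W=\{z_+>0,\ z_->0\}$. A wedge is a set $gW$ with $g\in\fG$, and its opposite is $-gW$. Fix the arc $I=\{(0,\cos\alpha,\sin\alpha):|\alpha|\le\pi/6\}$. Two frames $g,g'$ are called separated if $gI$ and $g'I$ lie in opposite wedges.
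\end{definition}

\begin{lemma}\label{lem:sep}
The following pairs of frames are separated:
\begin{enumerate}
\item $a_sn_u$ and $a_{s'}r$, for all $s,s'\in\RR$ and $|u|\le\frac12$;
\item $n_ya_t$ and $n_{y'}a_{t'}$, provided that $|y-y'|\ge2\max(e^{-t},e^{-t'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the linear forms $\ell_b(z)=(n_{-b}z)_-$ for $b\in\RR$, and $\ell_\infty(z)=-z_+$. They represent the rays in one half of the dual light cone. The group $\fG$ acts transitively on ordered pairs of distinct rays, and $W=\{\ell_0>0>\ell_\infty\}$. Hence, for $b\ne b'$, the set $\{\ell_b>0>\ell_{b'}\}$ is a wedge with opposite $\{\ell_{b'}>0>\ell_b\}$.

In coordinates, $\ell_b=e^t(e^{-2t}-(y-b)^2)$. On $I$ we have $e^{-t}=1/\cos\alpha$ and $y=\tan\alpha$, so that $e^{-t}-|y|>\frac12$ and $e^{-t}+|y|<2$. Thus $\ell_b$ is positive on $I$ for $|b|\le\frac12$ and negative on $I$ for $|b|\ge2$. In particular $n_uI\subset W$ for $|u|\le\frac12$. Since $rI=-I$ and $a_sW=W$, the first claim follows. For the second, use $\ell_b\circ n_ya_t=e^{-t}\ell_{e^t(b-y)}$ to see that $\ell_y>0>\ell_{y'}$ on $n_ya_tI$, and argue symmetrically for the other frame.
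\end{proof}

\section{The Quantum Field}\label{sec:field}

In this section we define the model and collect the known results on which the rest of the article is based. The following is assumed throughout.

\begin{assumption}
$V$ is a real polynomial of degree $2k\ge4$ with positive leading coefficient, and $\eps\in(0,1]$.
\end{assumption}

We do not assume that $V$ is even or convex. Unless stated otherwise, limits and the symbol $o(1)$ refer to $\eps\to0$.

\subsection{The limiting diffusion}
Let $X$ be the stationary solution of \eqref{e:SDE}. Its generator and invariant probability measure are
\[
\cA F=\frac1{4\pi}F''-V'F'\;,\qquad \rho(dx)\propto e^{-4\pi V(x)}\,dx\;.
\]
We write $(\cdot,\cdot)_\rho$ for the scalar product of $L^2(\rho)$. Scalar products are antilinear in the first argument. The operator $-\cA$ is essentially self-adjoint on $C_c^\infty(\RR)$. It has an orthonormal basis of eigenfunctions $e_n$ with eigenvalues $0=\Lambda_0<\Lambda_1<\dots$, and $P_t=e^{t\cA}$.

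Let $\Bp$ denote the Borel functions $\RR\to\mathbb C$ of polynomial growth that are continuous almost everywhere, and let $\cB$ denote the bounded ones among them. The class $\cB$ contains indicator functions of intervals. It is preserved by products and, by the strong Feller property, by $P_t$ and $(1-\cA)^{-1}$.

\subsection{The measure on the sphere}
Let $\Delta\ge0$ be the Laplace--Beltrami operator on $S^2$. Let $\mu$ be the law of the centred Gaussian field $\psi$ with $\psi(1)=0$ and covariance $\Delta^{-1}$ on functions of mean zero. Its covariance kernel satisfies
\begin{equation}\label{e:green}
\Gamma(p,q)=-\frac1{2\pi}\log\sin\frac{\dist(p,q)}2+\mathrm{const}\;,\qquad \Delta\Gamma(\cdot,q)=\delta_q-\frac1{4\pi}\;.
\end{equation}
For $x\in\RR$, a polynomial $H$ and $f\in C^\infty(S^2)$, the Wick ordered version of $\int f\,H(x+\sqrt\eps\psi)$ is
\begin{equation}\label{e:wick}
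\wick H(f)=\sum_{j\ge0}\frac{\eps^{j/2}}{j!}\,H^{(j)}(x)\;\wick{\psi^j}(f)\;.
\end{equation}

\begin{definition}
The measure $\nu_\eps$ is the law of $\phi=\eps^{-1/2}x+\psi$ under the probability measure $Z_\eps^{-1}\exp\big(-\wick V(1)\big)\,dx\,\mu(d\psi)$. We write $\E_\eps$ for its expectation.
\end{definition}

This is an ordinary $P(\Phi)_2$ measure. Indeed, adding and subtracting a unit mass and changing the Wick ordering accordingly only affects the coefficients of degree less than $2k$. In particular $\nu_\eps$ is $O(3)$-invariant, $\wick H(f)$ depends only on the field near the support of $f$, and one has the usual integration by parts formula \cite{GJ87}
\begin{equation}\label{e:ibp}
\E_\eps[\partial_fB]=\E_\eps\big[B\,\big(\phi(\Delta f)+\sqrt\eps\,\wick{V'}(f)\big)\big]
\end{equation}
for smooth cylinder functions $B$ that are bounded together with their derivatives. The next proposition is proved in Section~\ref{sec:est}.

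\begin{prop}\label{prop:limit}
Let $\Xi_\eps$, $\eps\in[0,1]$, be measurable functions of $(x,\psi)$ with $\|\Xi_\eps(x,\cdot)\|_{L^2(\mu)}\le C(1+|x|)^C$. Assume that $\Xi_\eps(x,\cdot)\to\Xi_0(x,\cdot)$ in $L^2(\mu)$ for almost every $x$. Then $\E_\eps\Xi_\eps\to\iint\Xi_0\,d\mu\,d\rho$.
\end{prop}

\subsection{Passage to real time}
Let $\mathcal F_0$ be the $\sigma$-algebra generated by the field on the equator. Set
\[
\cH=L^2(\mathcal F_0,\nu_\eps)\;,\qquad\Omega=1\;,\qquad\omega=\langle\Omega,\,\cdot\;\Omega\rangle\;,\qquad [B]=\E_\eps[B\,|\,\mathcal F_0]\;.
\]
The dependence of these objects on $\eps$ is suppressed. Let $\Theta$ be the reflection in the equator and let $\mathsf D\subset S^2$ be the open cap of radius $\pi/8$ about the north pole $(1,0,0)$. Fix a real function $h\in C^\infty(S^1)$ with integral $1$ and support in the interior of $I$. We denote by $\Phi$ the self-adjoint operator on $\cH$ of multiplication by
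\[
\sqrt\eps\,\phi(h\delta_{S^1})=x+\sqrt\eps\,\psi(h\delta_{S^1})\;.
\]

The following summarises the construction of the $P(\Phi)_2$ model on de Sitter space in \cite{FHN75,BJM23}. The first statement is the Markov property, the second is an instance of \cite{FOS83}, and the third is part of the Haag--Kastler axioms verified in \cite{JM18}.

\begin{theorem}\label{thm:BJM}
For every $\eps$ the following hold.
\begin{enumerate}
\item If $B,B'\in L^2(\nu_\eps)$ depend only on the field in $\{z_0\ge0\}$, then $\langle[B],[B']\rangle=\E_\eps[\overline{\Theta B}\,B']$.
\item There is a strongly continuous unitary representation $U$ of $\fG$ on $\cH$ which fixes $\Omega$ and in which $SO(2)$ acts by rotating the field. For $j=1,2$, let $L_j$ be the self-adjoint generator of the boosts in the $(z_0,z_j)$-plane, so that $U(a_t)=e^{itL_1}$. If $B\in L^2(\nu_\eps)$ depends only on the field in $\mathsf D$ and $|s|\le\pi/8$, then
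\[
[B]\in\Dom(e^{-sL_j})\;,\qquad e^{-sL_j}[B]=[B_{j,s}]\;.
\]
Here $B_{j,s}$ is the image of $B$ under the rotation of $S^2$ by the angle $s$ in the suitably oriented $(z_0,z_j)$-plane.
\item Set $\Phi_g=U(g)\Phi U(g)^*$. If $g$ and $g'$ are separated, then bounded functions of $\Phi_g$ commute with bounded functions of $\Phi_{g'}$.
\end{enumerate}
\end{theorem}

\subsection{Rotation invariant vectors}
Let $\Pi$ be the orthogonal projection onto the $SO(2)$-invariant vectors. By the classification of the unitary representations of $\fG$, see \cite{Bar47,Lan75}, there is a self-adjoint operator $\cC\ge0$ on $\Pi\cH$ such that
\begin{equation}\label{e:sph}
\Pi\,U(g)\,\Pi=\varphi_{d(g)}(\cC)\;,\qquad \varphi_t(\kappa)=\frac1{2\pi}\int_0^{2\pi}(\cosh t+\sinh t\cos\alpha)^{-\sigma}\,d\alpha\;,
\end{equation}
where $\sigma(1-\sigma)=\kappa$. One has $|\varphi_t(\kappa)|\le1$ for $\kappa\ge0$. The operator $\cC$ is the Casimir operator, and its spectral parameter $\kappa$ is a squared mass.

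\begin{lemma}\label{lem:sph}
There is a constant $C$ such that, for all $\kappa\ge0$,
\begin{equation}\label{e:small}
\sup_{t\ge0}|\varphi_t(\kappa)-e^{-\kappa t}|\le C\kappa\;.
\end{equation}
Furthermore, every $v\in\Pi\cH\cap\Dom(L_1^2)$ lies in $\Dom(\cC)$ and $\cC v=\Pi(L_1^2+L_2^2)v$.
\end{lemma}

\begin{proof}
For \eqref{e:small} we may assume $\kappa\le3/16$ and take $\sigma\in[0,\frac14]$. Since
\[
e^t\cos^2(\alpha/2)\le\cosh t+\sinh t\cos\alpha\le e^t\;,
\]
we have $e^{-\sigma t}\le\varphi_t(\kappa)\le(1+C\sigma)e^{-\sigma t}$. Moreover $0\le e^{-\kappa t}-e^{-\sigma t}\le\sigma^2te^{-\kappa t}\le C\sigma$.

Next, $\varphi_t(\kappa)=1-\kappa t^2/4+o(t^2)$ as $t\to0$, locally uniformly in $\kappa$. On the other hand
\[
4t^{-2}\big(1-\varphi_t(\cC)\big)v=2t^{-2}\,\Pi\big(2-U(a_t)-U(a_{-t})\big)v\;\longrightarrow\;2\Pi L_1^2v\;.
\]
Testing against vectors of bounded spectral support, which form a core for $\cC$, gives $v\in\Dom(\cC)$ and $\cC v=2\Pi L_1^2v$. Finally, a rotation conjugates $L_1^2$ to $L_2^2$.
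\end{proof}

\section{The Casimir Operator and Slow Observables}\label{sec:cas}

In this section we show that $\cC/\eps$ acts on functions of the field like $-\cA$. It is convenient to move the observable from the equator to the pole. Fix a real radial function $f\in C_c^\infty(\mathsf D)$ with integral $1$, and set
\[
Y=\sqrt\eps\,\phi(f)=x+\sqrt\eps\,\psi(f)\;,\qquad v_F=[F(Y)]\in\Pi\cH\;.
\]

\begin{lemma}\label{lem:slow}
For $F\in\Bp$ one has $\|v_F-F(\Phi)\Omega\|\to0$, $\|v_F\|\to\|F\|_\rho$ and $\langle\Omega,v_F\rangle\to\rho(F)$.
\end{lemma}

\begin{proof}
Conditional expectation is a contraction, so $\|v_F-F(\Phi)\Omega\|^2\le\E_\eps|F(Y)-F(\Phi)|^2$. If $F$ is continuous at $x$, then both $F(Y)$ and $F(\Phi)$ tend to $F(x)$ in every $L^p(\mu)$. Now apply Proposition~\ref{prop:limit} to $|F(Y)-F(\Phi)|^2$, to $|F(\Phi)|^2$ and to $F(Y)$.
\end{proof}

\subsection{An exact identity}
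Let $R_j$ be the vector field generating the rotations of $S^2$ in the $(z_0,z_j)$-plane. As $f$ is radial, $(R_1^2+R_2^2)f=-\Delta f$. The $R_j$ are skew-adjoint and commute with $\Delta$, so
\begin{equation}\label{e:mean}
\int\sum_{j=1}^2\psi(R_jf)^2\,d\mu=(f,\Delta^{-1}\Delta f)_{L^2}=\|f\|_{L^2}^2-\frac1{4\pi}\;.
\end{equation}
The last term is the contribution of the constant functions, on which $\Delta^{-1}\Delta$ vanishes. Since $\phi(R_jf)=\psi(R_jf)$, the random variable
\[
Q=\sum_{j=1}^2\phi(R_jf)^2-\|f\|_{L^2}^2+\frac1{4\pi}
\]
depends only on $\psi$ and is centred under $\mu$. We set $w_F=[F''(Y)\,Q]\in\Pi\cH$.

\begin{prop}\label{prop:exact}
Let $F\in C_c^\infty(\RR)$. Then $v_F\in\Dom(\cC)$ and
\begin{equation}\label{e:exact}
\eps^{-1}\cC v_F=\Big[F'(Y)\,\wick{V'}(f)-\frac1{4\pi}F''(Y)\Big]+w_F\;.
\end{equation}
In particular, $\|\eps^{-1}\cC v_F+v_{\cA F}-w_F\|\to0$.
\end{prop}

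\begin{proof}
By Theorem~\ref{thm:BJM}(2), $v_F$ is an analytic vector for $L_j$ and, for small $s$,
\[
e^{-sL_j}v_F=\big[F\big(\sqrt\eps\,\phi(e^{sR_j}f)\big)\big]\;.
\]
The random variable on the right is twice differentiable in $s$ as an element of $L^2(\nu_\eps)$. Differentiating at $s=0$ and summing over $j$ gives a rotation invariant vector, so Lemma~\ref{lem:sph} yields
\begin{equation}\label{e:two}
\cC v_F=\Big[-\sqrt\eps\,F'(Y)\,\phi(\Delta f)+\eps F''(Y)\sum_{j=1}^2\phi(R_jf)^2\Big]\;.
\end{equation}
Now apply \eqref{e:ibp} to $B=F'(Y)\,\overline{\Theta B'}$, where $B'$ is a cylinder function of the field in the open upper hemisphere. We have $\partial_f\Theta B'=0$ and $\partial_fY=\sqrt\eps\,\|f\|_{L^2}^2$. The vectors $[B']$ are dense in $\cH$, so by Theorem~\ref{thm:BJM}(1)
\[
\sqrt\eps\,\|f\|_{L^2}^2\,[F''(Y)]=[F'(Y)\,\phi(\Delta f)]+\sqrt\eps\,\big[F'(Y)\,\wick{V'}(f)\big]\;.
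\]
Inserting this into \eqref{e:two} gives \eqref{e:exact}. It follows that
\[
\eps^{-1}\cC v_F+v_{\cA F}-w_F=\big[F'(Y)\big(\wick{V'}(f)-V'(Y)\big)\big]\;.
\]
By \eqref{e:wick}, both $\wick{V'}(f)$ and $V'(Y)$ tend to $V'(x)$ in every $L^p(\mu)$. The last claim thus follows from Proposition~\ref{prop:limit}.
\end{proof}

\subsection{The fast term}
The vector $w_F$ is not small. However, its correlations decay on times of order one, and so it carries no weight at small masses.

\begin{lemma}\label{lem:fast}
Let $F\in C_c^\infty(\RR)$. For every $t\in\RR$,
\begin{equation}\label{e:fast}
\langle w_F,U(a_t)w_F\rangle\to\frac{\|F''\|_\rho^2}{16\pi^2\cosh^4(t/2)}\;.
\end{equation}
Furthermore, $\|(1+\cC/\eps)^{-1}w_F\|\to0$.
\end{lemma}

\begin{proof}
Let $f_p$ be the translate of $f$ centred at $p\in S^2$, and let $Q_p$ be $|\nabla_p\psi(f_p)|^2$ minus its mean under $\mu$. At the north pole this is $Q$. By Theorem~\ref{thm:BJM} and Proposition~\ref{prop:limit}, for real $|s|\le\pi/8$,
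\begin{equation}\label{e:euclid}
\langle w_F,e^{-sL_1}w_F\rangle\to\|F''\|_\rho^2\int Q_pQ_q\,d\mu\;,\qquad\text{where }\dist(p,q)=\pi-|s|\;.
\end{equation}
If $\Delta u$ equals a constant $c$ on a cap about $p$, then a radial average of $u$ over that cap equals $u(p)$ plus a fixed multiple of $c$. By \eqref{e:green}, the covariance of $\psi(f_p)$ and $\psi(f_q)$ therefore equals $\Gamma(p,q)$ plus a constant when $\dist(p,q)>\pi/4$.

Write $\Gamma=\gamma(\theta)$ with $\theta=\dist(p,q)$. In bases adapted to the geodesic from $p$ to $q$, the matrix $\nabla_p\nabla_q\Gamma$ is diagonal. Up to signs its entries are $\gamma''(\theta)$ and $\gamma'(\theta)/\sin\theta$, and both have modulus $(8\pi\sin^2(\theta/2))^{-1}$. Wick's theorem then gives
\[
\int Q_pQ_q\,d\mu=2\,|\nabla_p\nabla_q\Gamma|^2=\frac1{16\pi^2\cos^4(s/2)}\;.
\]
By the spectral theorem, the left side of \eqref{e:euclid} is holomorphic in the strip $|\mathrm{Re}\,s|<\pi/8$ and bounded there by the sum of its values at $s=\pm\pi/8$. By Vitali's theorem the convergence extends to the whole strip. Taking $s=-it$ proves \eqref{e:fast}.

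Let $\bar w_T=T^{-1}\int_0^TU(a_t)w_F\,dt$. By \eqref{e:fast}, $\|w_F\|$ stays bounded and $\limsup_{\eps\to0}\|\bar w_T\|^2\le C/T$. Let $\Pi_M$ be the spectral projection of $\cC/\eps$ for $[0,M]$. By \eqref{e:sph},
\[
\Pi_M\bar w_T=\frac1T\int_0^T\varphi_t(\cC)\,\Pi_Mw_F\,dt\;.
\]
For fixed $M,T$ and small $\eps$, \eqref{e:small} shows that $\varphi_t\ge\frac12$ on $[0,\eps M]$ for all $t\in[0,T]$. Hence $\|\Pi_Mw_F\|\le2\|\bar w_T\|$, and letting $T\to\infty$ after $\eps\to0$ gives $\|\Pi_Mw_F\|\to0$. It remains to note that
\[
\|(1+\cC/\eps)^{-1}w_F\|\le\|\Pi_Mw_F\|+(1+M)^{-1}\|w_F\|
\]
with $M$ arbitrary.
\end{proof}

\subsection{The mass spectrum}

\begin{theorem}\label{thm:spec}
Let $F\in\Bp$ and let $\fm_\eps$ be the spectral measure of $\cC/\eps$ in the vector $v_F$. Then
\[
\fm_\eps\to\sum_{n\ge0}|(e_n,F)_\rho|^2\,\delta_{\Lambda_n}
\]
weakly as finite measures on $[0,\infty)$. In particular, for every $n\ge1$ the spectrum of $\cC$ contains a point $\eps\Lambda_n(1+o(1))$.
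\end{theorem}

\begin{proof}
Assume first that $F\in\cB$. Set $\mathcal R_\eps=(1+\cC/\eps)^{-1}$ and $\mathcal R=(1-\cA)^{-1}$. For $H\in C_c^\infty(\RR)$, Proposition~\ref{prop:exact} gives
\[
v_{(1-\cA)H}=(1+\cC/\eps)v_H-w_H+o(1)\;.
\]
By Lemma~\ref{lem:fast} this implies $\mathcal R_\eps v_{(1-\cA)H}=v_H+o(1)$.

Given $\delta>0$, essential self-adjointness provides $H$ with $\|(1-\cA)H-F\|_\rho\le\delta$, and then also $\|H-\mathcal RF\|_\rho\le\delta$. By Lemma~\ref{lem:slow}, $\limsup\|\mathcal R_\eps v_F-v_{\mathcal RF}\|\le2\delta$. Hence $\mathcal R_\eps v_F=v_{\mathcal RF}+o(1)$. Since $\mathcal RF\in\cB$, we can iterate and obtain
\[
\langle v_F,\mathcal R_\eps^jv_F\rangle\to(F,\mathcal R^jF)_\rho\qquad\text{for all }j\ge0\;.
\]
Thus the images of $\fm_\eps$ under $\kappa\mapsto(1+\kappa)^{-1}$ converge weakly on $[0,1]$. The limit has no atom at $0$, which proves the claim for bounded $F$. The general case follows by truncating $F$ and using Lemma~\ref{lem:slow}. For the last statement choose $F$ with $(e_n,F)_\rho\ne0$.
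\end{proof}

\section{Real-Time Correlations}\label{sec:real}

We now derive the predictions of stochastic inflation described in the introduction.

\subsection{Two-point functions}

\begin{theorem}\label{thm:two}
For all $F,G\in\Bp$,
\[
\lim_{\eps\to0}\;\sup_{g\in\fG}\;\Big|\big\langle G(\Phi)\Omega,\,F(\Phi_g)\Omega\big\rangle-\big(G,P_{\eps d(g)}F\big)_\rho\Big|=0\;.
\]
\end{theorem}

\begin{proof}
By polarisation we may take $G=F$. Note that $F(\Phi_g)\Omega=U(g)F(\Phi)\Omega$. By Lemma~\ref{lem:slow} and \eqref{e:sph}, the first term equals
\[
\int\varphi_{d(g)}(\eps\kappa)\,\fm_\eps(d\kappa)+o(1)\;,
\]
uniformly in $g$. The measures $\fm_\eps$ are tight as $\eps\to0$. By \eqref{e:small} and $|\varphi_t|\le1$, we may therefore replace $\varphi_{d(g)}(\eps\kappa)$ by $e^{-\kappa s}$ with $s=\eps d(g)$, again uniformly in $g$.

The functions $\hat\fm_\eps(s)=\int e^{-\kappa s}\fm_\eps(d\kappa)$ are non-increasing. By Theorem~\ref{thm:spec} they converge pointwise to the continuous function $(F,P_sF)_\rho$, which tends to $|\rho(F)|^2$ as $s\to\infty$. Since $\cC\Omega=0$, they are also bounded below by $|\langle\Omega,v_F\rangle|^2$, which tends to $|\rho(F)|^2$. Monotonicity then forces the convergence to be uniform on $[0,\infty)$.
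\end{proof}

\begin{remark}
Take $V(x)=x^4/4$, $\lambda=\eps^2$ and $F(x)=G(x)=x$. The theorem says that the smeared Wightman function of the massless $\lambda\phi^4$ field is
\[
\frac1{\sqrt\lambda}\Big(\sum_{n\ge1}|(e_n,x)_\rho|^2\,e^{-\sqrt\lambda\,\Lambda_nd(g)}+o(1)\Big)\;.
\]
By \eqref{e:dist}, $d(g)$ is the proper time difference for two frames on the geodesic $y=0$. For two frames at equal time and large physical distance $L$, it is $2\log L+o(1)$. This gives the power laws $L^{-2\sqrt\lambda\Lambda_n}$ predicted in \cite{SY94}.
\end{remark}

Theorem~\ref{thm:two} has two consequences that are used below. The first is that, for $F\in\cB$ and every compact set $\mathfrak K\subset\fG$,
\begin{equation}\label{e:near}
\sup_{g\in\fG}\;\sup_{g'\in\mathfrak K}\;\|F(\Phi_{gg'})\Omega-F(\Phi_g)\Omega\|\to0\;.
\end{equation}
The second says that different comoving points receive uncorrelated noise.

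\begin{lemma}\label{lem:noise}
For $F\in\cB$ and $t\ge0$ let $\xi_u=F(\Phi_{n_ua_{t/\eps}})\Omega-(P_tF)(\Phi)\Omega$. Then
\[
\sup_{\|\Psi\|\le1}\int_0^1|\langle\Psi,\xi_u\rangle|^2\,du\to0\;.
\]
\end{lemma}

\begin{proof}
Write $g_u=n_ua_{t/\eps}$ and let $u\ne u'$. By \eqref{e:dist}, $\eps d(g_u)\to t$ and $\eps d(g_u^{-1}g_{u'})\to2t$. Theorem~\ref{thm:two} thus gives
\[
\langle\xi_u,\xi_{u'}\rangle\to(F,P_{2t}F)_\rho-2\|P_tF\|_\rho^2+\|P_tF\|_\rho^2=0\;.
\]
The supremum in the statement is the norm of the operator on $L^2(0,1)$ with kernel $\langle\xi_u,\xi_{u'}\rangle$. Its Hilbert--Schmidt norm tends to zero by dominated convergence.
\end{proof}

\subsection{Successive measurements}
Write $\Phi(t)=\Phi_{a_{t/\eps}}$ for the field seen by the observer at $y=0$ at proper time $t/\eps$.

\begin{theorem}\label{thm:time}
Let $t_1\le\dots\le t_n$ and $F_j,G_j\in\cB$. Set $A_j=F_j(\Phi(t_j))$ and $B_j=G_j(\Phi(t_j))$. Then
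\[
\lim_{\eps\to0}\;\omega\big(A_1\cdots A_n\,B_n\cdots B_1\big)=\E\prod_{j=1}^nF_j(X_{t_j})\,G_j(X_{t_j})\;.
\]
\end{theorem}

\begin{remark}
Let $F_j$ and $G_j$ be the indicator functions of intervals $J_j$ and $J_j'$. If $J_j=J_j'$ for all $j$, the left side is the quantum mechanical probability that successive measurements of $\Phi(t_j)$ give results in $J_j$. It converges to $\mathbf P(X_{t_j}\in J_j\text{ for all }j)$. If $J_j\cap J_j'=\emptyset$ for some $j$, the left side is the interference term between two histories, and it converges to zero.
\end{remark}

The operators $\Phi(t)$ do not commute, so we first need a way of reordering them. Call an operator \emph{static} if it has the form $C=F(\Phi_{a_sn_u})$ with $F\in\cB$, $s\in\RR$ and $|u|\le\frac12$. We define its \emph{mirror image} to be $C'=F(\Phi_{a_sr})$, which does not depend on $u$.

\begin{lemma}\label{lem:mirror}
For static operators $C_1,\dots,C_m$ one has
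\begin{align}
C_1\cdots C_m\Omega&=C_m'\cdots C_1'\Omega+o(1)\;,\label{e:mirror}\\
\omega(C_1\cdots C_m)&=\omega(C_mC_1\cdots C_{m-1})+o(1)\;.\label{e:cyclic}
\end{align}
For fixed functions $F$, the errors are uniform in all parameters $s$ and $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sep}(1) and Theorem~\ref{thm:BJM}(3), each mirror image commutes with each static operator. By \eqref{e:near}, $C\Omega=C'\Omega+o(1)$, and the same holds for the adjoints. Hence
\[
C_1\cdots C_m\Omega=C_1\cdots C_{m-1}C_m'\Omega+o(1)=C_m'C_1\cdots C_{m-1}\Omega+o(1)\;.
\]
Iterating gives \eqref{e:mirror}. Taking the scalar product with $\Omega$ and using $(C_m')^*\Omega=C_m^*\Omega+o(1)$ gives \eqref{e:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We use induction on $n$. The case $n=1$ is Lemma~\ref{lem:slow}. Let $n\ge2$. Since $\omega$ is invariant under boosts, we may assume $t_{n-1}=0$. Write $t=t_n$ and $H=F_nG_n$. By \eqref{e:cyclic},
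\begin{equation}\label{e:step}
\omega(A_1\cdots A_nB_n\cdots B_1)=\big\langle\Psi,H(\Phi_{a_{t/\eps}})\Omega\big\rangle+o(1)\;,
\end{equation}
where $\Psi=(B_{n-1}\cdots B_1A_1\cdots A_{n-1})^*\Omega$.

The vector $\Psi$ is obtained by applying to $\Omega$ a product of static operators with frames $a_s$, $s\le0$. In $U(n_u)\Psi$ these frames are replaced by $n_ua_s=a_sn_{e^su}$, see \eqref{e:comm}. For $|u|\le\frac12$ the new operators are again static and have the same mirror images. By \eqref{e:mirror},
\[
\sup_{|u|\le1/2}\|U(n_u)\Psi-\Psi\|\to0\;.
\]
We apply $U(n_u)$ to both vectors on the right of \eqref{e:step} and average over $u$. Together with Lemma~\ref{lem:noise} this gives
\begin{align*}
\big\langle\Psi,H(\Phi_{a_{t/\eps}})\Omega\big\rangle
&=2\int_0^{1/2}\big\langle\Psi,H(\Phi_{n_ua_{t/\eps}})\Omega\big\rangle\,du+o(1)\\
&=\big\langle\Psi,(P_tH)(\Phi)\Omega\big\rangle+o(1)\;.
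\end{align*}
Using \eqref{e:cyclic} in the opposite direction, the last expression equals
\[
\omega\big(A_1\cdots A_{n-1}\,(P_tH)(\Phi)\,B_{n-1}\cdots B_1\big)+o(1)\;.
\]
This is of the form in the theorem, with $n-1$ times and with $F_{n-1}$ replaced by $F_{n-1}P_tH\in\cB$. The induction hypothesis and the Markov property of $X$ complete the proof.
\end{proof}

\subsection{Spatial correlations}
Let $\mathbb T$ be a finite rooted tree in which every vertex has either two children or none. Every vertex $v$ other than the root has a parent $\hat v$ and carries a length $\tau_v>0$. The \emph{branching diffusion} $(X_v)_{v\in\mathbb T}$ has law $\rho$ at the root. Given its value at a vertex, it evolves independently along the two outgoing edges, with transition kernel $P_{\tau_v}$ from $\hat v$ to $v$.

To place the tree in space-time, let the $u_v$ be independent and uniformly distributed on $[0,1]$. Assign the identity frame to the root and set $g_v=g_{\hat v}\,n_{u_v}a_{\tau_v/\eps}$. By \eqref{e:comm},
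\begin{equation}\label{e:tree}
g_v=n_{y_v}a_{t_v/\eps}\;,\qquad t_v=t_{\hat v}+\tau_v\;,\qquad y_v=y_{\hat v}+e^{-t_{\hat v}/\eps}u_v\;.
\end{equation}
Thus two leaves with last common ancestor $c$ are at comoving distance of order $e^{-t_c/\eps}$, and they leave each other's horizon at time approximately $t_c/\eps$. Equal-time correlations correspond to trees in which $t_v$ is the same for all leaves.

\begin{theorem}\label{thm:space}
For $F\in\cB$ and $t\ge0$,
\begin{equation}\label{e:LLN}
\Big\|\Big(\int_0^1F(\Phi_{n_ya_{t/\eps}})\,dy-(P_tF)(\Phi)\Big)\Omega\Big\|\to0\;.
\end{equation}
Furthermore, given $F_v\in\cB$ for every leaf $v$ of $\mathbb T$, one has
\begin{equation}\label{e:branch}
\omega\Big(\prod_{v\text{ leaf}}F_v(\Phi_{g_v})\Big)\to\E\prod_{v\text{ leaf}}F_v(X_v)
\end{equation}
in probability with respect to the positions $(u_v)$, for any ordering of the factors.
\end{theorem}

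Statement \eqref{e:LLN} is a law of large numbers. The empirical distribution of the field over a comoving interval solves the Fokker--Planck equation, started from the value of the field at time zero.

\begin{proof}
The vector in \eqref{e:LLN} is $\int_0^1\xi_y\,dy$, so this claim follows from Lemma~\ref{lem:noise}.

Let $v,w$ be two vertices, neither of which is an ancestor of the other. Let $c$ be their last common ancestor, with children $c',c''$, and let $\tau$ be the smallest length in the tree. By \eqref{e:tree},
\[
e^{t_c/\eps}|y_v-y_w|\ge|u_{c'}-u_{c''}|-Ce^{-\tau/\eps}\;,\qquad e^{t_c/\eps}\max\big(e^{-t_v/\eps},e^{-t_w/\eps}\big)\le e^{-\tau/\eps}\;.
\]
By Lemma~\ref{lem:sep}(2), with probability tending to one the frames $g_v$ and $g_w$ are separated for all such pairs. On this event the corresponding operators commute.

We prove \eqref{e:branch} by induction on the number of leaves. For a single vertex it is Lemma~\ref{lem:slow}. Otherwise choose two leaves $v,w$ with the same parent $c$. Set
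\[
A_v=F_v(\Phi_{g_v})\;,\qquad\tilde A_v=(P_{\tau_v}F_v)(\Phi_{g_c})\;,
\]
and likewise for $w$. Let $B$ be the product over the remaining leaves. It depends on neither $u_v$ nor $u_w$. With probability tending to one, the left side of \eqref{e:branch} equals $\omega(A_vBA_w)$.

We have $(A_w-\tilde A_w)\Omega=U(g_c)\xi_{u_w}$, with $\xi$ as in Lemma~\ref{lem:noise} for $F_w$ and $\tau_w$. The vector $U(g_c)^*B^*A_v^*\Omega$ is bounded and does not depend on $u_w$. Conditioning on all other positions, the lemma gives
\[
\omega(A_vBA_w)-\omega(A_vB\tilde A_w)\to0\qquad\text{in probability.}
\]
The vector $B\tilde A_w\Omega$ does not depend on $u_v$. The same argument, applied to $(A_v-\tilde A_v)^*\Omega$, therefore allows us to replace $A_v$ by $\tilde A_v$. Finally, $\tilde A_v$ commutes with $B$ with probability tending to one, and then
\[
\omega(\tilde A_vB\tilde A_w)=\omega\Big(B\,\big(P_{\tau_v}F_v\cdot P_{\tau_w}F_w\big)(\Phi_{g_c})\Big)\;.
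\]
This is the left side of \eqref{e:branch} for the tree with $v$ and $w$ removed and with $F_c=P_{\tau_v}F_v\cdot P_{\tau_w}F_w$. The right side of \eqref{e:branch} satisfies the same recursion.
\end{proof}

\subsection{Comparison with stochastic quantisation}
The measure $\nu_\eps$ is invariant for
\begin{equation}\label{e:SPDE}
\partial_tu+\Delta u=-\sqrt\eps\,\wick{V'(\sqrt\eps\,u)}+\sqrt2\,\xi\;,
\end{equation}
where $\xi$ is space-time white noise on $\RR\times S^2$. For quartic $V$ this is the $\Phi^4$ equation of \cite{HS23} on the sphere, up to normalisation.

\begin{prop}\label{prop:SPDE}
Let $u$ be an adapted solution of \eqref{e:SPDE} in the weak sense, with law $\nu_\eps$ at all times. Then $X^\eps_t=\frac{\sqrt\eps}{4\pi}\,u_{t/\eps}(1)$ converges in law to $X$ in $C([0,T])$, for every $T>0$.
\end{prop}

\begin{proof}
Testing \eqref{e:SPDE} against the constant function gives
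\[
X_t^\eps=b^\eps_t-\int_0^tV'(X_s^\eps)\,ds\;,\qquad b_t^\eps=X_0^\eps+(2\pi)^{-1/2}B_t+\eta^\eps_t\;,
\]
with $B$ a Brownian motion independent of $X_0^\eps$. By stationarity and Proposition~\ref{prop:limit},
\[
\E\sup_{t\le T}|\eta_t^\eps|\le T\,\E_\eps\Big|\frac1{4\pi}\wick{V'}(1)-V'(x)\Big|\to0\;,
\]
and the law of $X_0^\eps$ converges to $\rho$. The function $V'$ is locally Lipschitz and $xV'(x)>0$ for large $|x|$. Hence $X^\eps$ is a fixed continuous function of the path $b^\eps$, and the claim follows.
\end{proof}

\section{Stochastic Estimates}\label{sec:est}

It remains to prove Proposition~\ref{prop:limit}. We use Nelson's argument \cite{Nel66}, keeping track of the zero mode. Write $S_\eps(x)=\wick V(1)$.

\begin{lemma}\label{lem:nelson}
For every $p\in[1,\infty)$ there is a constant $C_p$ such that $\|e^{-S_\eps(x)}\|_{L^p(\mu)}\le C_pe^{-|x|}$ for all $x\in\RR$ and $\eps\in(0,1]$.
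\end{lemma}

\begin{proof}
For $N\ge2$ let $\psi_N$ be the projection of $\psi$ onto spherical harmonics of degree at most $N$. Let $\Gamma_N$ be its covariance and let $S_{\eps,N}(x)$ be obtained by replacing $\psi$ with $\psi_N$. We have $|\Gamma_N|\le\Gamma_N(q,q)\le C\log N$. By Young's inequality the Wick ordered potential is bounded below pointwise by $c\,(x+\sqrt\eps\psi_N)^{2k}-C(\log N)^k$ for some $c>0$. Since $\psi_N$ has spatial mean zero, Jensen's inequality gives
\begin{equation}\label{e:lower}
S_{\eps,N}(x)\ge c\,x^{2k}-C(\log N)^k\;.
\end{equation}

The expansion in spherical harmonics shows that $\|\Gamma-\Gamma_N\|_{L^2}\le C/N$. For $1\le j\le2k$ we deduce
\[
\big\|\wick{\psi^j}(1)-\wick{\psi_N^j}(1)\big\|_{L^2(\mu)}^2=j!\iint\big(\Gamma^j-\Gamma_N^j\big)\le CN^{-1}(\log N)^{j-1}\le CN^{-1/2}\;.
\]
By \eqref{e:wick}, $\|S_\eps(x)-S_{\eps,N}(x)\|_{L^2(\mu)}\le C(1+|x|)^{2k}N^{-1/4}$. This is at most $CN^{-1/8}$ when $N\ge N_x=\lceil(2+|x|)^{16k}\rceil$. The difference is a polynomial of degree $2k$ in a Gaussian field. Hypercontractivity and \eqref{e:lower} therefore yield, for $N\ge N_x$,
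\[
\mu\big(S_\eps(x)<c\,x^{2k}-C(\log N)^k-1\big)\le C\exp\big(-c'N^{1/(8k)}\big)
\]
with $c'>0$. Summing over $N\ge N_x$ gives
\[
\int e^{-pS_\eps(x)}\,d\mu\le C_p\exp\big(-pc\,x^{2k}+pC(\log N_x)^k\big)\;,
\]
which implies the claim because $\log N_x\le C\log(2+|x|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By \eqref{e:wick}, $S_\eps(x)\to4\pi V(x)$ in $L^2(\mu)$ for every $x$. Lemma~\ref{lem:nelson} with $p=4$ then shows that $e^{-S_\eps(x)}\to e^{-4\pi V(x)}$ in $L^2(\mu)$. Hence, for almost every $x$,
\[
\int\Xi_\eps\,e^{-S_\eps(x)}\,d\mu\to e^{-4\pi V(x)}\int\Xi_0\,d\mu\;.
\]
The left side is bounded by $C(1+|x|)^Ce^{-|x|}$, so we may integrate over $x$. The case $\Xi_\eps=1$ gives $Z_\eps\to\int e^{-4\pi V(x)}dx$, and dividing by $Z_\eps$ completes the proof.
\end{proof}

\end{document}
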